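\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist{topsep=2pt,leftmargin=*}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\vstar}{v^{\star}}
\newcommand{\rstar}{\rho^{\star}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\dmmf}{\textsf{DMMF}}

\title{Robustness of Dynamic Max-Min Fairness via Imaginary Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dynamic max-min fair (\dmmf) mechanism repeatedly hands a shared resource
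to the requester who has used it least, relative to her share. Fikioris,
Banerjee, and Tardos proved that a threshold strategy secures an explicit
amount of utility in this mechanism, at every time and against arbitrary
opponents, even when values are correlated across rounds. We give a simpler
proof of their theorem, with the same factor and the same additive term. We
imagine that the agent pays a fixed price for each win and is compensated
whenever she is blocked. The priority rule of \dmmf{} says that she never
profits from these payments, and what remains is a two-case estimate for a
single round. Neither the probability of winning nor the probability of being
blocked has to be estimated. For independent values, the same prices show that
the guarantee is tight for every value distribution.
\end{abstract}

\section{Introduction}\label{sec:intro}

Picture an observatory that must decide each night which research group gets
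its telescope. It cannot charge the groups, so it asks who wants the night and
favors the group that has so far received the least, relative to its
entitlement. This is the \emph{dynamic max-min fair} (\dmmf) mechanism. A group
that wants to know what it can count on under this rule meets three obstacles.
\begin{itemize}
  \item \emph{Arbitrary opponents:} The other groups may coordinate, and may
  ask for nights that they do not need.
  \item \emph{Feedback:} Each win lowers the group's priority. How often it
  wins depends on how often it is shut out, and conversely.
  \item \emph{Correlated demand:} An important night is often followed by
  another, so the others can anticipate when being shut out will hurt most.
\end{itemize}
The main theorem of Fikioris, Banerjee, and Tardos
\cite[Theorem~3.1]{FBT25} gives a guarantee that survives all three. Let
$\vstar(\beta)$ be the expected value per round that an agent draws from the top
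$\beta$ fraction of her value distribution. If her fair share is $\alpha$ and
she requests exactly those values, her expected utility in the first $\tau$
rounds is at least
\[
  \gamma\,
  \frac{\alpha-(1-\alpha)\beta(1-\gamma)}{\alpha+(1-\alpha)\beta\gamma}\,
  \vstar(\beta)\,\tau-\frac{\vstar(\beta)}{\alpha+\beta}.
\]
Here $\gamma\in[0,1]$ measures how unpredictable her values are, with
$\gamma=1$ for independent values. Suitable choices of $\beta$ turn this into
guarantees relative to her \emph{ideal utility} $\vstar(\alpha)$.

\subsection{Our proof and results}

\paragraph{Main focus: A one-round proof}
We prove this bound for all $\alpha,\beta,\gamma$, and $\tau$
(Theorem~\ref{thm:main}). The proof is in Section~\ref{ssec:proof} and uses no
outside result. Imagine that the agent pays the others a price $p$ for each win,
plus one such payment in advance, and that she receives $c$ in each round in
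which she is blocked. If $p:c=(1-\alpha):\alpha$, an opponent who has priority
over her can always pay $c$ out of money that came from her. The payments
therefore never help her, and we may bound her utility with the payments
included.

For independent values this all but finishes the proof. A blocked round is now
worth $c$ to her, and any other round is worth at least $\vstar(\beta)-\beta p$
in expectation. We scale the prices to make these two amounts equal, and then it
does not matter which rounds the opponents block. For correlated values, the same
two cases are compared with a factor $\gamma$ in each.

\paragraph{Ideal utility guarantees}
We rederive the best-known consequences of the theorem. In particular, the
$1-o(1)$ guarantee for bounded densities takes a few lines
(Corollary~\ref{cor:indep}), in place of the smoothness calculation of
\cite{FBT25}.

\paragraph{Impossibility result}
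The opponents can arrange to return almost all of the money. This shows that,
for every i.i.d.\ value distribution, no strategy beats the best choice of
$\beta$ by more than an additive constant (Theorem~\ref{thm:tight}). This
by-product is not needed for the main proof. We do not revisit the separate
results of \cite{FBT25} on state-independent strategies and reusable resources.

\subsection{Challenges and Technical Novelty}

The proof in \cite{FBT25} resolves the feedback between winning and being
blocked in four steps. A sample-path lemma bounds blocked rounds in terms of
wins, by examining the last round in which each opponent blocks. A sum over pairs
of consecutive latent states, factored by conditional independence, bounds the
utility in terms of the blocking probability. A second such sum bounds the
winning probability. Finally, the first and third bounds are solved for the
expected number of blocked rounds, and the result is substituted into the second.

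With prices there is no feedback to resolve. The effect of a win on later rounds
is paid for when the win occurs, so every round satisfies one and the same lower
bound, which does not involve the opponents. The theorem is the sum of $\tau$
copies of that bound. The sums over pairs of states, the estimate of the winning
probability, and the solving step are all gone.

We keep from \cite{FBT25} the counterfactual notion of a blocked round. The fact
that the agent never profits from the payments is equivalent to their
sample-path lemma; here it is read directly off the priority rule. In linear
programming terms, our prices are dual multipliers for their inequalities. Our
contribution is to fix the prices first, so that the quantities in those
inequalities never need to be estimated.

\subsection{Related Literature}

The closest work is \cite{FBT25}, to which the model, Theorem~\ref{thm:main},
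and both of its corollaries below are due. Theirs is the only earlier proof of
the theorem that we know. The ideal utility benchmark comes from Gorokh,
Banerjee, and Iyer \cite{GBI21}. They and Banerjee, Fikioris, and Tardos
\cite{BFT23} analyze auctions with artificial currency, where actual budgets
limit how often an agent can be outbid. Stronger worst-case guarantees for such
mechanisms appear in \cite{LHFBT25,LFBT26,Cso26}. For \dmmf{} itself, Onyeze et
al.\ \cite{OBFT25} study long-run behavior and equilibria under i.i.d.\ values.

Two of our ideas have well-known antecedents. Splitting value into a price and a
surplus, and choosing the price to balance two cases, is the standard route to
prophet inequalities \cite{Sam84,KW12,DFKL17}. The equation defining the price in
Section~\ref{sec:imp} is a familiar one in that literature and in optimal
stopping. Protecting an agent by pairwise compensation is the idea behind the
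guaranteed utility mechanism of Cs\'oka et al.\ \cite{CLRT24} and the virtual
accounts of Lin et al.\ \cite{LOFBT26}. In those works the accounts are part of
the mechanism, whereas ours exist only in the analysis.

\section{Online Public Resource Allocation}\label{sec:setting}

We recall the model, mechanism, and benchmark of \cite{FBT25}.

\subsection{Agent Model}

One indivisible item is available in each of $T$ rounds. There are $n$ agents,
with fair shares $\alpha_j>0$ that sum to $1$. We follow one agent $i$, write
$\alpha=\alpha_i$, and call the other agents her opponents.

She has a latent state $S[t]$, which follows a finite Markov chain with kernel
$P$, started from its stationary distribution $\pi$. Given $S[t]=s$, her value
$V[t]\ge0$ is a fresh draw from a distribution $\calF_s$. Every $V[t]$ thus has
law $\calF=\sum_s\pi(s)\calF_s$, which we take to have finite mean so that the
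benchmark is finite. The chain has \emph{decorrelation parameter}
$\gamma\in[0,1]$ if
\begin{equation}\label{eq:gamma}
  P(s',s)\ge\gamma\,\pi(s)\qquad\text{for all states }s',s.
\end{equation}
This is Doeblin's minorization condition, and $\gamma=1$ is the i.i.d.\ case.
Let $R[t]\in\{0,1\}$ indicate that she requests the item in round $t$. Her
utility $U[t]$ is $V[t]$ if she wins the round, and $0$ otherwise.

\subsection{The Dynamic Max-Min Fair Mechanism}

Let $A_j[t]$ count the wins of agent $j$ in the first $t$ rounds. In round $t$
the agents simultaneously decide whether to request. If anyone does, \dmmf{}
awards the item to a requester with the lowest \emph{score}
$(A_j[t-1]+1)/\alpha_j$, using any tie-breaking rule.

The opponents may collude, randomize, and see the entire past, including the
agent's earlier states and values. They do not see her current draw. Formally,
let $\calH_t$ consist of everything before round $t$, together with the
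opponents' requests and any tie-breaking randomness in round $t$. Given
$\calH_t$, the state $S[t]$ has law $P(S[t-1],\cdot)$, or $\pi$ if $t=1$, and
her value and request are then generated with fresh randomness.

As in \cite{FBT25}, round $t$ is \emph{blocked} if the agent would lose it were
she to request. Whether this is so is determined by $\calH_t$.

\subsection{The Ideal Utility Benchmark}

\begin{definition}[$\beta$-ideal utility and $\beta$-aggressive strategy
\cite{FBT25}]
For $\beta\in(0,1]$ and $V\sim\calF$, let
\[
  \vstar(\beta)=\max\bigl\{\E[V\rho(V)]\;:\;
  \rho:\mathbb{R}_+\to[0,1],\ \E[\rho(V)]\le\beta\bigr\},
\]
and let $\rstar_\beta$ be any maximizer. The \emph{$\beta$-aggressive strategy}
requests in round $t$ with probability $\rstar_\beta(V[t])$.
\end{definition}

One maximizer selects the top $\beta$ fraction of the distribution, randomizing
at an atom if necessary.

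\section{Performance Guarantees for \dmmf}\label{sec:guarantees}

We state the theorem, record its consequences, and prove it in
Section~\ref{ssec:proof}.

\begin{theorem}[{\cite[Theorem~3.1]{FBT25}}]\label{thm:main}
Suppose that an agent with fair share $\alpha$ and decorrelation parameter
$\gamma$ plays the $\beta$-aggressive strategy in \dmmf, where $\beta\in(0,1]$.
Then, for all strategies of her opponents and all $\tau\le T$,
\begin{equation}\label{eq:main}
  \sum_{t=1}^{\tau}\E\bigl[U[t]\bigr]\;\ge\;
  \gamma\,
  \frac{\alpha-(1-\alpha)\beta(1-\gamma)}{\alpha+(1-\alpha)\beta\gamma}\,
  \vstar(\beta)\,\tau-\frac{\vstar(\beta)}{\alpha+\beta}.
\end{equation}
\end{theorem}

We say that a strategy \emph{secures a fraction $x$} if it earns at least
$x\,\vstar(\alpha)\tau-O(1)$ in expectation by every round $\tau$, against all
opponents. The next two corollaries are proved in Appendix~\ref{app:cor}.

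\subsection{Robustness under Independent Valuations}

\begin{corollary}[\cite{FBT25}]\label{cor:indep}
Let $\gamma=1$.
\begin{enumerate}[label=(\roman*)]
  \item The $\alpha$-aggressive strategy secures a fraction $1/(2-\alpha)$.
  \item Suppose that $\calF$ is supported on $[\underline v,\overline v]$, with
  a density between $\lambda_1>0$ and $\lambda_2$ there. Let
  $\lambda=\lambda_2/\lambda_1$. If $\alpha\le\min\{2/\lambda,\lambda/2\}$, then
  the $\sqrt{2\alpha/\lambda}$-aggressive strategy secures a fraction
  $1-\sqrt{2\lambda\alpha}$.
\end{enumerate}
\end{corollary}

\subsection{Robustness under Correlated Valuations}

\begin{corollary}[\cite{FBT25}]\label{cor:correl}
For every $\gamma$, the $(\alpha/2)$-aggressive strategy secures a fraction
$\gamma(1+\gamma)/(4+2\gamma)\ge\gamma/4$.
\end{corollary}

\subsection{Pricing the \dmmf{} Mechanism (Proof of Theorem~\ref{thm:main})}
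\label{ssec:proof}

\begin{proof}
By stationarity, $\E[V[t]R[t]]=\vstar(\beta)$ and $\E[R[t]]=q$ in every round,
for some $q\le\beta$. Set
\[
  \theta=\frac{\gamma\,\vstar(\beta)}{\alpha+(1-\alpha)\beta\gamma},\qquad
  p=(1-\alpha)\theta,\qquad c=\alpha\theta,\qquad
  \text{so that}\quad c+\gamma\beta p=\gamma\,\vstar(\beta).
\]

\emph{The payments.} At the start, and again after each of her wins, let the
agent pay $\alpha_j\theta$ to every opponent $j$, which is $p$ in total. In each
blocked round, let the winner pay her $c$. The winner $j$ of a blocked round $t$
has a score no higher than hers, that is,
\[
  c\,\bigl(A_j[t-1]+1\bigr)\;\le\;\alpha_j\theta\,\bigl(A_i[t-1]+1\bigr).
\]
The left side is at least what $j$ has paid her, this round included, and the
right side is what she has paid $j$. So she never receives more than she has
paid, and
\begin{equation}\label{eq:ledger}
  \sum_{t=1}^{\tau}U[t]\;\ge\;\sum_{t=1}^{\tau}G[t]-p,
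  \qquad\text{where}\quad
  G[t]=\begin{cases}
    c & \text{if round $t$ is blocked,}\\
    (V[t]-p)\,R[t] & \text{otherwise}
  \end{cases}
\end{equation}
is her gain in round $t$ with the payments included.

\emph{One round.} By \eqref{eq:gamma}, the law of $S[t]$ given $\calH_t$ is at
least $\gamma\pi$. Hence every nonnegative function of $(V[t],R[t])$ keeps at
least a $\gamma$ fraction of its mean when we condition on $\calH_t$. Now
$G[t]+pR[t]$ is either $c+pR[t]$ or $V[t]R[t]$, and $\calH_t$ determines which.
Therefore
\[
  \E\bigl[G[t]+pR[t]\bigm|\calH_t\bigr]
  \;\ge\;\min\bigl\{c+\gamma qp,\ \gamma\,\vstar(\beta)\bigr\}
  \;=\;c+\gamma qp.
\]
Taking expectations and subtracting $\E[pR[t]]=qp$ gives
\[
  \E\bigl[G[t]\bigr]\;\ge\;c-(1-\gamma)qp
  \;\ge\;\theta\bigl(\alpha-(1-\alpha)\beta(1-\gamma)\bigr).
\]
This is the coefficient of $\tau$ in \eqref{eq:main}. Also
$p\le\vstar(\beta)/(\alpha+\beta)$, because
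$(\alpha+\beta)(1-\alpha)\gamma\le\alpha+(1-\alpha)\beta\gamma$. The theorem
follows from \eqref{eq:ledger}.
\end{proof}

\begin{remark}[Beyond Markov chains]
The proof needs only that each $V[t]$ has law $\calF$, and that its law given
$\calH_t$ is at least $\gamma\calF$. The bound \eqref{eq:main} holds for every
value process with these two properties.
\end{remark}

\section{Impossibility Result}\label{sec:imp}

For independent values, the opponents can make \eqref{eq:ledger} an equality up
to a constant. Assume that $\gamma=1$, that $\alpha<1$, and that $V\sim\calF$ is
not almost surely zero. Define $p^\star$ and $c^\star$ by
\[
  \alpha\,p^\star=(1-\alpha)\,\E\bigl[(V-p^\star)^+\bigr],
  \qquad c^\star=\E\bigl[(V-p^\star)^+\bigr].
\]
The first equation has a unique solution $p^\star>0$, since its left side grows
linearly from $0$ while its right side is continuous, nonincreasing, and positive
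at $0$. Consequently $c^\star>0$ and $\PR[V>p^\star]>0$.

\begin{theorem}\label{thm:tight}
With $\beta=\PR[V>p^\star]$, Theorem~\ref{thm:main} guarantees
$c^\star\tau-O(1)$. Conversely, the opponents have a strategy against which every
strategy of the agent satisfies, for all $\tau\le T$,
\[
  \sum_{t=1}^{\tau}\E\bigl[U[t]\bigr]\le c^\star(\tau+n-1).
\]
\end{theorem}

\begin{proof}
The policy that selects the values above $p^\star$ shows that
$\vstar(\beta)\ge c^\star+\beta p^\star$. Since
$\alpha p^\star=(1-\alpha)c^\star$, the coefficient
$\alpha\vstar(\beta)/(\alpha+(1-\alpha)\beta)$ in \eqref{eq:main} is at least
$c^\star$.

For the converse, let each opponent request exactly when its score is strictly
below the agent's. The number of blocked rounds up to $\tau$ is then
$B=\sum_{j\ne i}A_j[\tau]$. No opponent requested in the round of her last win,
so $A_j[\tau]+1\ge\alpha_jA_i[\tau]/\alpha$ for all $j\ne i$. This also holds if
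she has not won. Summing over $j$ and multiplying by $c^\star$ gives
$c^\star(B+n-1)\ge p^\star A_i[\tau]$. Define $G[t]$ as in \eqref{eq:ledger},
with prices $p^\star$ and $c^\star$. Then
\[
  \sum_{t=1}^{\tau}U[t]
  =\sum_{t=1}^{\tau}G[t]+p^\star A_i[\tau]-c^\star B
  \le\sum_{t=1}^{\tau}G[t]+(n-1)c^\star .
\]
In a blocked round $G[t]=c^\star$, and otherwise $G[t]\le(V[t]-p^\star)^+$. As
$V[t]$ is independent of $\calH_t$, we have $\E[G[t]\mid\calH_t]\le c^\star$ in
both cases.
\end{proof}

\section{Conclusion}

Although \dmmf{} uses no currency, its priority rule acts as a budget constraint
between each pair of agents. Once wins and blocked rounds are priced accordingly,
the robustness theorem of \cite{FBT25} becomes a statement about a single round.
For independent values, the same prices determine how much an agent can
guarantee, up to an additive constant.

\begin{thebibliography}{LOFBT26}

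\bibitem[BFT23]{BFT23}
S.~Banerjee, G.~Fikioris, and \'E.~Tardos.
Robust pseudo-markets for reusable public resources.
In \emph{EC}, 2023. arXiv:2302.09127.

\bibitem[CLRT24]{CLRT24}
E.~Cs\'oka, H.~Liu, A.~Rodivilov, and A.~Teytelboym.
A collusion-proof efficient dynamic mechanism.
Working paper, 2024.

\bibitem[Cs\'o26]{Cso26}
E.~Cs\'oka.
A 1.283 price-of-anarchy bound for the repeated virtual first-price auction.
arXiv:2609.05499, 2026.

\bibitem[DFKL17]{DFKL17}
P.~D\"utting, M.~Feldman, T.~Kesselheim, and B.~Lucier.
Prophet inequalities made easy: Stochastic optimization by pricing
non-stochastic inputs.
In \emph{FOCS}, 2017. arXiv:1612.03161.

\bibitem[FBT25]{FBT25}
G.~Fikioris, S.~Banerjee, and \'E.~Tardos.
Beyond worst-case online allocation via dynamic max-min fairness.
In \emph{EC}, 2025. arXiv:2310.08881, first posted in October 2023.

\bibitem[GBI21]{GBI21}
A.~Gorokh, S.~Banerjee, and K.~Iyer.
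The remarkable robustness of the repeated Fisher market.
In \emph{EC}, 2021.

\bibitem[KW12]{KW12}
R.~Kleinberg and S.~M.~Weinberg.
Matroid prophet inequalities.
In \emph{STOC}, 2012.

\bibitem[LFBT26]{LFBT26}
D.~X.~Lin, G.~Fikioris, S.~Banerjee, and \'E.~Tardos.
Robust resource allocation via competitive subsidies.
In \emph{ITCS}, 2026. arXiv:2511.09934.

\bibitem[LHFBT25]{LHFBT25}
D.~X.~Lin, D.~Hall, G.~Fikioris, S.~Banerjee, and \'E.~Tardos.
Online resource sharing: Better robust guarantees via randomized strategies.
arXiv:2505.13824, 2025.

\bibitem[LOFBT26]{LOFBT26}
D.~X.~Lin, C.~Onyeze, G.~Fikioris, S.~Banerjee, and \'E.~Tardos.
Non-monetary mechanisms for stochastic scheduling via sampled pairwise
externality compensation.
arXiv:2610.25067, 2026.

\bibitem[OBFT25]{OBFT25}
C.~Onyeze, S.~Banerjee, G.~Fikioris, and \'E.~Tardos.
Allocating public goods via dynamic max-min fairness: Long-run behavior and
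competitive equilibria.
\emph{Proc.\ ACM Meas.\ Anal.\ Comput.\ Syst.}, 9(1), 2025. arXiv:2501.14916.

\bibitem[Sam84]{Sam84}
E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative
random variables.
\emph{Annals of Probability}, 12(4):1213--1216, 1984.

\end{thebibliography}

\appendix
\section{Deferred Proofs from Section~\ref{sec:guarantees}}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:indep}]
Part (i) is \eqref{eq:main} with $\gamma=1$ and $\beta=\alpha$.

For (ii), let $\beta=\sqrt{2\alpha/\lambda}\le1$ and
$\varepsilon=\sqrt{\lambda\alpha/2}\le1$, so that
$\varepsilon=\alpha/\beta=\lambda\beta/2$. The density integrates to $1$, so
$\lambda_2\overline v\ge1$. The value exceeded with probability $x$ is therefore
at least $\overline v-x/\lambda_1\ge\overline v(1-\lambda x)$. Integrating over
$x\in[0,\beta]$ gives $\vstar(\beta)\ge\beta\overline v(1-\varepsilon)$. Since
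$\vstar(\alpha)\le\alpha\overline v$, the coefficient of $\tau$ in
\eqref{eq:main} is at least
\[
  \frac{\alpha}{\alpha+\beta}\,\vstar(\beta)
  \ge\frac{1-\varepsilon}{1+\varepsilon}\,\alpha\overline v
  \ge\frac{1-\varepsilon}{1+\varepsilon}\,\vstar(\alpha)
  \ge(1-2\varepsilon)\,\vstar(\alpha)
  =\bigl(1-\sqrt{2\lambda\alpha}\bigr)\vstar(\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:correl}]
The policy $\rstar_\alpha/2$ shows that $\vstar(\alpha/2)\ge\vstar(\alpha)/2$.
For $\beta=\alpha/2$, the coefficient of $\tau$ in \eqref{eq:main} is thus
\[
  \gamma\,\frac{2-(1-\alpha)(1-\gamma)}{2+(1-\alpha)\gamma}\,\vstar(\alpha/2)
  \ge\gamma\,\frac{1+\gamma}{4+2\gamma}\,\vstar(\alpha).\qedhere
\]
\end{proof}

\end{document}
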